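# Initial traces and well-posedness for nonlinear diffusion in transparent media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for $u_t=\operatorname{div}(u^m\nabla u/|\nabla u|)$ in $\mathbb R^N$, $m>1$. Every nonnegative entropy solution, with no restriction on its growth, has an initial trace $\mu$ with $\mu(B_R)=O(R^{N+1/(m-1)})$ as $R\to\infty$. Conversely, every nonnegative Radon measure with this growth is the trace of exactly one solution. We also determine the lifespan up to constants, prove an Aronson–Bénilan inequality with the optimal constant, and characterize waiting times.

**MSC 2020:** 35K15, 35K67, 35R06, 35L65.

## 1. Introduction

We study nonnegative solutions in $\mathbb R^N$ of
$$u_t=\operatorname{div}\Big(u^m\frac{\nabla u}{|\nabla u|}\Big),\qquad m>1. \tag{1.1}$$
Taking $m=0$ would give the total variation flow, and $m=1$ the equation of [ACMM]. For $m>1$, (1.1) is a formal limit of the relativistic porous medium equation. Its entropy theory is due to Giacomelli, Moll and Petitta [GMP1, GMP2]. For the Cauchy problem, [GMP2, Section 6] gives existence for bounded, compactly supported data, and comparison when the smaller function has compact support. For related flux-saturated equations, bounded solutions are compared under a null flux condition at infinity [CCCSS]. The later work on (1.1) known to us concerns the stationary problem [BOPS].

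We address two questions.

*Admissible data.* For the heat equation [W] and the porous medium equation [AC, BCP, DK, P], nonnegative solutions correspond exactly to measures satisfying a growth condition. For the degenerate $p$-Laplacian, DiBenedetto and Herrero [DH] found the optimal growth and proved uniqueness for locally integrable data, leaving measure data open. Theorem 3.2 gives the full correspondence for (1.1), for all $m>1$ and $N\ge1$.

*Uniqueness.* The difference of two fluxes is not controlled by the difference of the solutions, and this obstructs comparison at the critical growth. Measure data raise a second difficulty: two solutions with the same trace might differ at all small scales, where $L^1$-contraction gives no information.

Section 3 contains the main theorem and a short proof of local $L^1$-contraction, inspired by the kinetic formulation of [LPT]. Section 4 treats existence and traces. It rests on an estimate in the spirit of [AB, EV], and otherwise follows the scheme of [AC, DH]. In Section 5 we prove comparison at the critical growth.

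Section 6 treats uniqueness for measures. A blow-up, like that used for strong traces in [V], reduces the problem to two solutions whose $L^1$ distance is not dissipated. We then show that their discrepancy solves a linear wave system, whose energy rules out oscillations at $t=0$. This part uses the scaling argument of [BC], a level-set function as in [Br], the commutator estimate of [DL], and a weak Sard property in the sense of [ABC]. Section 7 collects qualitative consequences.

## 2. Preliminaries and notation

We set
$$\beta=m-1,\qquad \alpha=\frac1{N\beta+1},\qquad d=N+\frac1\beta=\frac1{\alpha\beta},$$
$Q_T=(0,T)\times\mathbb R^N$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a nonnegative Radon measure or function $\mu$, let
$$[\mu]_r=\sup_{R\ge r}R^{-d}\mu(B_R),\qquad [\mu]_\infty=\lim_{r\to\infty}[\mu]_r .$$
The symbols $D$, $\nabla$, $\operatorname{div}$ refer to $x$. Given $u$, we write $\chi=\chi(\xi)=1_{\{u>\xi\}}$ for $\xi>0$, so that $\partial_\xi\chi=-\delta_{\xi=u}$. In Sections 3, 4 and 7 the constants $c,C$ depend only on $N,m$, unless they come from a cut-off or from bounded data. In Sections 5 and 6 they may depend on the solutions.

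Equation (1.1) is invariant under
$$u\mapsto h^{-1}u(rh^{-\beta}t,\,x_0+rx),\qquad h,r>0. \tag{2.1}$$
Its source solutions [GMP2, Section 5] are, with $\omega_N=|B_1|$,
$$\mathcal U_M=b\,1_{\{|x|<tb^\beta/\alpha\}},\qquad b=(\alpha^NM/\omega_N)^\alpha\,t^{-N\alpha}. \tag{2.2}$$

From [AFP] we use the coarea formulas for $BV$ functions and Lipschitz maps, differentiation and disintegration of measures, and the fact that the gradient of a $BV$ function vanishes on $\mathcal H^{N-1}$-null sets.

## 3. Entropy solutions to the Cauchy problem

### 3.1. Definition and main result

**Definition 3.1.** A nonnegative $u\in C((0,T);L^1_{loc}(\mathbb R^N))\cap L^\infty_{loc}(Q_T)$ is an *entropy solution* in $Q_T$ if there is a field $z$ with $|z|\le u^m$ such that, in $\mathcal D'(Q_T)$,
$$u_t=\operatorname{div}z,\qquad F(\xi):=\operatorname{div}(\chi z)-\partial_t(u-\xi)_+\ \ge\ \xi^m|D\chi|\quad\text{for all }\xi>0. \tag{3.1}$$
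It has *trace* $\mu$ if $u(t)\to\mu$ in $\mathcal D'(\mathbb R^N)$ as $t\to0$. It is *global* if $T=\infty$.

Integrating (3.1) against $\ell'(\xi)\ge0$ and using the coarea formula gives the entropy inequality of [GMP2]. Letting $\ell\to1_{(\xi,\infty)}$ gives the converse. Hence the solutions of the Cauchy problem in [GMP2] are entropy solutions in our sense.

**Theorem 3.2.** *Let $m>1$ and $N\ge1$.*

*(a) Every entropy solution in $Q_T$ has a trace $\mu$, with $[\mu]_\infty\le CT^{-1/\beta}$, and satisfies*
$$\partial_t\chi\ \ge\ \xi^\beta|D\chi|+\frac{N\alpha}{t}\,\xi\,\partial_\xi\chi\qquad\text{in }\mathcal D'(Q_T\times(0,\infty)). \tag{3.2}$$
*In particular, $u_t\ge\frac1m|Du^m|-N\alpha u/t$.*

*(b) Every Radon measure $\mu\ge0$ with $[\mu]_\infty<\infty$ is the trace of an entropy solution in $Q_T$, $T=c[\mu]_\infty^{-\beta}$. If $\mu=u_0\,dx$, then $u(t)\to u_0$ in $L^1_{loc}$.*

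*(c) If two entropy solutions in $Q_T$ have traces $\mu_1\le\mu_2$, then $u_1\le u_2$. In particular, a solution is determined by its trace.*

Thus the lifespan is comparable to $[\mu]_\infty^{-\beta}$, and it is infinite exactly when $[\mu]_\infty=0$. We do not identify the constants in this comparison. The constant $N\alpha$ in (3.2) is attained by (2.2).

### 3.2. Basic estimates

Since $|z|\le u^\beta u$, mass moves with speed at most $u^\beta$. A shrinking radial cut-off gives
$$\int_{B_R}u(t_2)\le\int_{B_{2R}}u(t_1)\qquad\text{if }\int_{t_1}^{t_2}\|u(t)\|_{L^\infty(B_{2R})}^\beta dt\le R. \tag{3.3}$$
Likewise, a bounded solution with compactly supported datum conserves mass, and its support spreads with speed at most $\|u(t)\|_\infty^\beta$.

A *test pair* consists of locally bounded functions $\Psi,\mathcal J$ on $Q_T\times[0,\infty)$, vanishing at $\xi=0$, such that $\Psi$ is convex and nondecreasing in $\xi$ and $|\partial_\xi\mathcal J|\le\xi^m\partial_\xi^2\Psi$. We write
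$$L\Psi=\partial_t\Psi+\operatorname{div}\mathcal J+\xi^m|D\partial_\xi\Psi|.$$

**Lemma 3.3.** *Let $u$ be an entropy solution with $2u\le\bar u$, where $\bar u>0$ is continuous. Suppose that $L\Psi\le K(t)\Psi$ in $\{\xi<\bar u\}$, with $K$ continuous. Then $\Psi(u)=\Psi(t,x,u)$ satisfies*
$$\partial_t\Psi(u)\le\operatorname{div}H+K\Psi(u)\qquad\text{for some $H$ with }|H|\le2u^m\partial_\xi^+\Psi(u).$$

*Proof.* First let the pair be smooth and vanish near $\xi=0$. Since $\Psi(u)=\int\Psi_{\xi\xi}(u-\xi)_+d\xi$,
$$\partial_t\Psi(u)=\Psi_t(u)+\operatorname{div}(\Psi_\xi(u)z)-z\cdot(\nabla\Psi_\xi)(u)-\int\Psi_{\xi\xi}F\,d\xi .$$
By (3.1), the last integral is at least
$$\int\mathcal J_\xi\cdot D\chi\,d\xi=\operatorname{div}(\mathcal J(u))-(\operatorname{div}\mathcal J)(u).$$
Hence $\partial_t\Psi(u)\le\operatorname{div}H+(L\Psi)(u)$ with $H=\Psi_\xi(u)z-\mathcal J(u)$. The bound on $H$ follows from $|\mathcal J|\le\xi^m\Psi_\xi$.

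In general, extend the pair by zero to $\xi<0$. Mollify in $(t,x)$ at scale $\varepsilon$, and in $\xi$ with a kernel supported in $(\varepsilon^2/2,\varepsilon^2)$. The result is a test pair. The mollification in $\xi$ changes the factor $\xi^m$ by $O(\varepsilon^2)$, while $\nabla\Psi^\varepsilon_\xi=O(1/\varepsilon)$. So $L\Psi^\varepsilon\le(K\Psi)^\varepsilon+O(\varepsilon)$ locally. Let $\varepsilon\to0$, noting that $\limsup\Psi_\xi^\varepsilon(u)\le\partial_\xi^+\Psi(u)$ a.e. by convexity. ∎

If $v$ is an entropy solution with flux $z_v$, then $\Psi=(\xi-v)_+$, $\mathcal J=1_{\{v\le\xi\}}z_v$ is a test pair, and $L\Psi\le0$ by (3.1). Therefore any two entropy solutions satisfy
$$\partial_t(u-v)_+\le\operatorname{div}H,\qquad|H|\le2u^m. \tag{3.4}$$

**Lemma 3.4.** *If $M=\sup_{s\le t}\int_{B_{2R}}u(s)<\infty$, then*
$$\|u(t)\|_{L^\infty(B_R)}\le C\big(t^{-N\alpha}M^\alpha+R^{-N}M\big).$$

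*Proof.* We begin with a De Giorgi iteration. Suppose that $u\le2$ in $(-1,0)\times B_1$ and $\iint u\le\varepsilon_0$ there. Let $k_j=\frac12-2^{-j-2}$, $r_j=\frac12+2^{-j-1}$, $Q^j=(-r_j,0)\times B_{r_j}$ and $Y_j=|\{u>k_j\}\cap Q^j|$. For a cut-off $\phi$ between $Q^{j+1}$ and $Q^j$, (3.1) gives
$$\sup_t\int\phi\,(u-k_j)_++\iint|D(\phi\chi(k_{j+1}))|\le C2^jY_j .$$
The Sobolev inequality yields $Y_{j+1}\le C8^jY_j^{1+1/N}$. For small $\varepsilon_0$, it follows that $u\le\frac12$ in $(-\frac12,0)\times B_{1/2}$.

Let $u^*(t,x)$ be the essential upper limit of $u$ along backward cylinders at $(t,x)$. Suppose $u^*(t,x)\ge h$ with $x\in B_R$, and define $r$ by $\varepsilon_0hr^N=M$. By the previous paragraph and (2.1), $u^*\ge2h$ at some point of $(t-rh^{-\beta},t]\times B_r(x)$. Iterate. The total displacement is at most $Cr$ in space and $Crh^{-\beta}$ in time. If $h$ exceeds the asserted bound, all the cylinders lie in $[t/2,t]\times B_{2R}$. This contradicts local boundedness. ∎

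## 4. Existence and initial traces

### 4.1. An Aronson–Bénilan inequality

Inequality (3.2) says that $\chi$ is nondecreasing along curves with $\dot\xi=-N\alpha\xi/t$ and $|\dot x|\le\xi^\beta$. Thus, if $\|u(s)\|_{L^\infty(B_R)}>\xi$, there is $x_1\in\bar B_R$ such that, for $t>s$,
$$u(t)\ge\xi\,(s/t)^{N\alpha}\quad\text{a.e. in }\ \big\{|x-x_1|<\alpha^{-1}\xi^\beta s\,((t/s)^\alpha-1)\big\}. \tag{4.1}$$
If the solution is global with constant mass $M$, integrating (4.1) and letting $t\to\infty$ gives
$$\|u(s)\|_\infty\le(\alpha^NM/\omega_N)^\alpha s^{-N\alpha}. \tag{4.2}$$

**Lemma 4.1.** *A locally bounded sequence of entropy solutions satisfying (3.2) has a subsequence converging in $L^1_{loc}$, at every positive time, to an entropy solution satisfying (3.2).*

*Proof.* By (3.2), $\partial_tu_j$ and $Du_j^m$ are locally bounded measures, which gives compactness in $L^1_{loc}(Q_T)$. The fluxes converge weakly\* along a subsequence, and (3.1), (3.2) pass to the limit by lower semicontinuity. Finally, $t^{N\alpha}u$ is nondecreasing and weakly continuous in $t$. This gives strong continuity, and convergence at every time. ∎

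**Proposition 4.2.** *For $0\le u_0\in L^\infty(\mathbb R^N)$ there is a bounded global entropy solution satisfying (3.2), with $u(t)\to u_0$ in $L^1_{loc}$.*

*Proof.* • *Step 1. Regularization.* Let $u_0$ be smooth, positive and periodic. Fix $\vartheta\in C_c^\infty(\mathbb R)$ with $0\le\vartheta\le1$, $|\vartheta'|\le1$, and $\vartheta=1$ near $0$. For large $j$ put
$$\gamma(r)=\exp\big(-j\,\vartheta(j^{-2}\log r)\big),\qquad a_j(r)=\exp\int_1^r\gamma(\rho)\frac{d\rho}\rho,\qquad A(q)=a_j(|q|)\frac q{|q|}.$$
Then $|r\gamma'/\gamma|\le1/j$, the function $a_j$ is increasing, and $a_j\to1$ locally uniformly in $(0,\infty)$. The field $A$ is smooth, and linear for small and for large $|q|$. Hence
$$u_t=\operatorname{div}\big(u^mA(\nabla\log u)\big)$$
is uniformly parabolic, with a smooth flux of linear growth, for $u$ between $\min u_0$ and $\max u_0$. Such an equation has a global smooth periodic solution $u=u_j$ with values in that range [LSU, Ch. V, Theorem 8.1].

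• *Step 2. The estimate.* Write
$$\varphi=\log u,\quad q=\nabla\varphi,\quad r=|q|,\quad V=u^\beta A(q),\quad K=\operatorname{div}V,\quad g=V\cdot q,\quad B=u^\beta DA(q).$$
Then $\varphi_t=K+g$ and $Bq=\gamma V$. Moreover,
$$DV=B\Big(D^2\varphi+\frac\beta\gamma\,q\otimes q\Big),\qquad B\nabla g=(1+\gamma)(DV)V-\beta gV,$$
so that
$$V_t=\beta\varphi_tV+B\nabla\varphi_t=\beta KV+B\nabla K+(1+\gamma)(DV)V .$$
The matrix $S=B^{-1/2}(DV)B^{1/2}$ is symmetric, with trace $K$. With $n=q/r$, a direct computation gives
$$\nabla\gamma\cdot(DV)V=\frac{r\gamma'}\gamma\big(|Sn|^2-\beta g\,n\cdot Sn\big)\ge-\frac2j|S|^2-\frac{\beta^2}{4j}g^2 .$$
Let $\mathcal L=\partial_t-\operatorname{div}(B\nabla\,\cdot\,)-(m+\gamma)V\cdot\nabla$. The two expressions for $V_t$ yield
$$\mathcal L\varphi_t=\beta\varphi_t^2,\qquad \mathcal LK=\beta K^2+(1+\gamma)|S|^2+\nabla\gamma\cdot(DV)V .$$
Put $\delta=\beta/(4j)$ and $E=(1-\delta)K+\delta\varphi_t=K+\delta g$. The terms in $g^2$ cancel, and
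$$\mathcal LE\ge\beta E^2+(1-\delta)(1-2/j)K^2/N .$$
Where $E<0$ we have $K\le E$. The maximum principle therefore gives $E\ge-\nu_j/t$, with $\nu_j\to(\beta+1/N)^{-1}=N\alpha$. That is,
$$\partial_tu_j\ge(1-\delta)\,u_j^m\,a_j(r)\,r-\nu_ju_j/t. \tag{4.3}$$

• *Step 3. Passing to the limit.* Over a period, $\frac d{dt}\int u_j\log u_j=-\int u_j^ma_j(r)r$, so $a_j(r)r$ is bounded in $L^1$. It follows that $(a_j(r)-1)_+\to0$ in $L^1$. Also $a_j(r)r\ge(1-o(1))r-o(1)$, uniformly in $r$. Thus $\nabla u_j$ is bounded in $L^1$. Along a subsequence, $u_j\to u$ in $L^1$, and the fluxes $z_j$ converge weakly to a field $z$ with $|z|\le u^m$.

For smooth nondecreasing $\ell=J'$,
$$\operatorname{div}(\ell(u_j)z_j)-\partial_tJ(u_j)=\ell'(u_j)u_j^{m+1}a_j(r)r .$$
This identity and (4.3), multiplied by $\ell(u_j)$ for $\ell\ge0$ arbitrary, give (3.1) and (3.2) by lower semicontinuity. Time continuity follows as in Lemma 4.1.

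A general $u_0$ is the $L^1_{loc}$ limit of uniformly bounded data as in Step 1, and Lemma 4.1 applies. The datum is attained weakly, since the fluxes are bounded. It is attained strongly because $\int\phi\,u(t)^2\le\int\phi\,u_0^2+Ct$ for $0\le\phi\in C_c^\infty$. ∎

### 4.2. Initial traces

**Proposition 4.3.** *Let $u$ be any entropy solution in $Q_T$.*

*(i) For $0<s<t<T$ and $R>0$,*
$$\int_{B_R}u(s)\le C\Big(R^d(t-s)^{-1/\beta}+(t-s)^N\big(\operatorname*{ess\,inf}_{B_R}u(t)\big)^{1/\alpha}\Big). \tag{4.4}$$

*(ii) For $T'<T$, $[u(t)]_1$ is bounded on $(0,T']$, and $u^\beta\le At^{\alpha-1}\langle x\rangle$ in $Q_{T'}$ for some $A$. Moreover $u$ has a trace $\mu$, and $[\mu]_\infty\le CT^{-1/\beta}$.*

*(iii) If $t<T$ and $t[\mu]_r^\beta\le c$, then*
$$[u(t)]_r\le C[\mu]_r,\qquad t\,u(t,x)^\beta\le C\,(t[\mu]_r^\beta)^\alpha\max(|x|,r). \tag{4.5}$$

*Proof.* (i) Let $v$ be given by Proposition 4.2 with datum $u(s)1_{B_R}$, of mass $M$. Since $v$ has compact support, (3.4) gives $v(\tau)\le u(s+\tau)$. By (4.2), $v(\tau)$ is supported in $B_{R+\rho(\tau)}$, where $\rho(\tau)=C(M^\beta\tau)^\alpha$.

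Let $\tau=(t-s)/k$, with $k=k(N,m)$ large. If $\rho(\tau)<R$, the first term of (4.4) bounds $M$. Otherwise $\|v(\tau)\|_\infty>\xi:=cM\rho(\tau)^{-N}$, and $\xi^\beta\tau$ is comparable to $\rho(\tau)$. For large $k$, the ball in (4.1) at time $k\tau$ contains $B_R$. Hence $u(t)\ge cM^\alpha(t-s)^{-N\alpha}$ in $B_R$.

(ii) By (i), with a fixed final time in $(T',T)$, the quantity $\mathcal M(t)=\sup_{s\le t}[u(s)]_r$ is finite for $t\le T'$. Lemma 3.4 gives
$$\|u(t)\|_{L^\infty(B_R)}^\beta\le CR\big(t^{\alpha-1}\mathcal M(t)^{\alpha\beta}+\mathcal M(t)^\beta\big),\qquad R\ge r. \tag{4.6}$$
So $z$ is locally integrable up to $t=0$, and the trace exists. Letting $s\to0$, $R\to\infty$ and $t\to T$ in (4.4) bounds $[\mu]_\infty$.

(iii) By (4.6) and (3.3), there is $c_0$ such that $t\mathcal M(t)^\beta\le c_0$ implies $\mathcal M(t)\le2^d[\mu]_r$. This holds for small $t$. The same two estimates give $\mathcal M(t+h)\le2^d\mathcal M(t)$ for small $h$, and $\mathcal M$ is left-continuous. Hence $\mathcal M(t)\le2^d[\mu]_r$ as long as $t(4^d[\mu]_r)^\beta<c_0$. Now use (4.6). ∎

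**Proof of Theorem 3.2, first part.** Given $\mu$ with $[\mu]_\infty<\infty$, apply Proposition 4.2 to a mollification of $\mu|_{B_j}$ at scale $1/j$. By (4.5) and Lemma 4.1, a subsequence of these solutions converges to an entropy solution on $(0,c[\mu]_r^{-\beta})$, for every $r$. By (4.5) the fluxes are $O(t^{\alpha-1})$ in $L^1_{loc}$, uniformly in $j$. So the limit has trace $\mu$. ∎

## 5. Comparison at the critical growth

**Proposition 5.1.** *Let $u,v$ be entropy solutions in $Q_T$, and let $v$ satisfy (3.2). If $(u-v)_+(t)\to0$ in $L^1_{loc}$ as $t\to0$, then $u\le v$.*

*Proof.* Work on a compact time interval, and take $\bar u^\beta=At^{\alpha-1}\langle x\rangle$ with $2u\le\bar u$. Below, $\gamma$ is a fixed large exponent, so that all weighted integrals converge. For $V=k(t)v(\tau(t),x)$ we use the flux $z_V=k^mz_v(\tau(t),x)$. To $\Omega\,(\xi-V)_+$ we associate $\mathcal J=\Omega\,1_{\{V\le\xi\}}z_V$.

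• *Step 1. The initial layer.* Fix $t_0>0$. Let $k'/k=2\gamma At^{\alpha-1}$, $\tau'=k^\beta$, $k(t_0)=1$ and $\tau(t_0)=t_0$. For $\phi=\langle x\rangle^{-\gamma}$, $\Psi=\phi\,(\xi-V)_+$ and $\xi<\bar u$,
$$L\Psi\le\Big((\xi^m+V^m)|\nabla\phi|-\frac{k'}kV\phi\Big)1_{\{V\le\xi\}}\le\gamma At^{\alpha-1}\Psi .$$
Lemma 3.3 and Gronwall's lemma give
$$\int\phi\,(u-V)_+(t)\le C\int\phi\,(u-v)_+(t_0).$$
The right side tends to $0$ with $t_0$, by Proposition 4.3(ii). Hence, for small $t$,
$$u(t)\le k(t)v(\tau(t)),\qquad\text{with }k(t)\to1,\ \tau(t)\to0\text{ as }t\to0 .$$

It now suffices to compare $u$ with the solution $k(t_1)v\big(\tau(t_1)+k(t_1)^\beta(t-t_1)\big)$ for $t\ge t_1$, and let $t_1\to0$. After a shift in time we may therefore assume that $u(0)\le v(0)$, that $\bar u^\beta=A\langle x\rangle$, and that $v$ satisfies (3.2) with a constant $b$ in place of $N\alpha/t$.

• *Step 2. Strict supersolutions.* For small $\varepsilon>0$, take $k=e^{\varepsilon(2b+1)t}$, $\tau'=(1+\varepsilon)k^\beta$ and $\tau(0)=0$. Let $\chi$ refer to $V$, and put
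$$\mathfrak s(d\eta)=\eta^\beta|D\chi(\eta)|\,d\eta+\eta\,\delta_{\eta=V},\qquad S(\xi)=\int_0^\xi\mathfrak s(d\eta).$$
Inequality (3.2) gives $-\partial_t\chi\,d\eta\le C\mathfrak s$. Integrated over the levels, it also gives
$$\partial_t(\xi-v)_+\le-\int_0^\xi\eta^\beta|D1_{\{v>\eta\}}|\,d\eta+b\,v1_{\{v\le\xi\}}.$$
If $1\le\kappa^\beta\le(1+\varepsilon)/(1+\varepsilon/2)$, then $\tau'/(\kappa k)^\beta-1\in[\varepsilon/2,\varepsilon]$. Applying the last inequality to this excess, and (3.1) to the rest, we obtain
$$L(\xi-\kappa V)_+\le-\tfrac\varepsilon2\,S(\xi/\kappa). \tag{5.1}$$

• *Step 3. A weight depending on the level.* Let
$$R(x)=(\langle x\rangle/K)^{1/\beta},\qquad \Omega(x,\eta)=(R^m+\eta^m)^{-\gamma},\qquad\phi=\Omega(x,0).$$
Consider
$$\Psi_1=\Omega(x,V)(\xi-V)_+=\Omega(x,\xi)(\xi-V)_++\int_0^\xi|\Omega_\eta|\big[(\eta-V)_++(\xi-\eta)1_{\{V\le\eta\}}\big]d\eta ,$$
and decompose its flux in the same way. By (5.1) with $\kappa=1$,
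$$
\begin{aligned}
L\Psi_1\le{}&\int_0^\xi|\Omega_\eta|\big[(\xi^m-\eta^m)|D\chi|-(\xi-\eta)\partial_t\chi\big]d\eta-\frac\varepsilon2\int_0^\xi\Omega\,\mathfrak s(d\eta)+\mathcal E\\
\le{}&\int_0^\xi\Omega\Big(C\,\frac{\xi^m-\eta^m}{R^m+\eta^m}-\frac\varepsilon2\Big)\mathfrak s(d\eta)+\mathcal E ,
\end{aligned}
$$
where $\mathcal E=(\xi^m+V^m)|\nabla_x\Omega|(x,V)1_{\{V\le\xi\}}$, and $C$ is independent of $\varepsilon$ and $K$.

Fix $\kappa>1$, admissible in (5.1), with $C(\kappa^m-1)\le\varepsilon/4$. Since $\eta^\beta|\nabla_x\Omega|\le C\Omega/K$, we can then fix $K$ with $(1+\kappa^m)\eta^\beta|\nabla_x\Omega|\le\varepsilon\Omega/4$. The levels $\eta\ge\xi/\kappa$ now contribute a negative term, which absorbs $\mathcal E$ when $\kappa V\ge\xi$. For $\xi<\bar u$ we are left with
$$L\Psi_1\le C'\phi\,S(\xi/\kappa)+C'\phi\,\xi\,1_{\{\kappa V\le\xi\}} .$$
By (5.1), $\Psi_2=\phi\,(\xi-\kappa V)_+$ satisfies
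$$L\Psi_2\le-\tfrac\varepsilon2\phi\,S(\xi/\kappa)+C'\phi\,\xi\,1_{\{\kappa V\le\xi\}} .$$
On $\{\kappa V\le\xi<\bar u\}$ we have $\phi\,\xi\le C''\Psi_1$. Thus $\Psi=\Psi_1+(2C'/\varepsilon)\Psi_2$ satisfies $L\Psi\le C'''\Psi$. Since $\Psi(u)=0$ initially, Lemma 3.3 gives $u\le V$. Let $\varepsilon\to0$. ∎

**Proof of Theorem 3.2(a).** Only (3.2) remains. Fix $t_0>0$. The solutions of Proposition 4.2 with data $u(t_0)1_{B_j}$ lie below $u(t_0+\cdot)$, by (3.4). By Lemma 4.1, a subsequence converges to a solution $v\le u(t_0+\cdot)$ which satisfies (3.2) and has trace $u(t_0)$. The nonnegative difference tends to $0$ weakly, hence in $L^1_{loc}$. Proposition 5.1 gives $v=u(t_0+\cdot)$. Let $t_0\to0$. ∎

## 6. Uniqueness for measure data

### 6.1. Blow-up

Two distinct entropy solutions in the same strip, with the same trace $\mu$, will be called an *exceptional pair*. We show that none exists.

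**Lemma 6.1.** *Let $(u_1,u_2)$ be exceptional. Let $D_1,D_2,\dots$ be nonnegative measures on $Q_T$, finite on each set $(0,T')\times B_R$ with $T'<T$. Then there are $x_0$ and $r_j\to0$ with the following properties, where $M_j=\mu(\bar B_{r_j}(x_0))$. The rescalings (2.1), with $r=r_j$ and $h=M_jr_j^{-N}$, converge to a global exceptional pair. The corresponding images of $D_k/M_j$ tend to zero on bounded sets.*

*Proof.* By (3.4), $D_0=\operatorname{div}H-\partial_t(u_1-u_2)_+$ is a nonnegative measure. Since $u_1^m$ is locally integrable up to $t=0$, $D_0$ is finite on the same sets as the $D_k$. Moreover $(u_1-u_2)_+(t)\to\kappa\mu$ as $t\to0$, for some function $0\le\kappa\le1$. By Proposition 5.1, after possibly exchanging the indices, $\kappa\mu\ne0$.

The density of $D_k((0,\delta)\times\cdot\,)$ with respect to $\mu$ decreases to $0$ $\mu$-a.e. as $\delta\to0$. Choose a $\mu$-Lebesgue point $x_0$ of $\kappa$ at which this holds for all $k\ge0$, $\kappa(x_0)>0$, and $\liminf_{r\to0}r^{-N}\mu(B_r(x_0))>0$.

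The function $f(r)=r^{-N-1/(2\beta)}\mu(\bar B_r(x_0))$ tends to infinity as $r\to0$. Choose $r_j\to0$ with $2f(r_j)\ge\sup_{[r_j,1]}f$. The time scale $r_jh^{-\beta}$ tends to zero, and the rescaled traces satisfy
$$\mu_j(\bar B_1)=1,\qquad\limsup_j\,[\mu_j]_r\le2r^{-1/(2\beta)}\quad(r\ge1).$$
Along a subsequence $\mu_j\to\nu\ne0$. By (4.5) and Lemma 4.1, the rescaled solutions converge to global solutions $U_1,U_2$ with trace $\nu$. The rescaled $D_k$ tend to zero by the choice of $x_0$. Using $k=0$, we obtain for $0\le\phi\in C_c^\infty$ and small $t$
$$\int\phi\,(U_1-U_2)_+(t)\ge\kappa(x_0)\int\phi\,d\nu-Ct^\alpha .$$
Hence $U_1\ne U_2$. ∎

### 6.2. The level-set function

Let $u\not\equiv0$ be a global solution with flux $z$. Its trace satisfies $[\mu]_\infty=0$. Put
$$u^\lambda=e^\lambda u(e^{\beta\lambda}t,x),\qquad z^\lambda=e^{m\lambda}z(e^{\beta\lambda}t,x),$$
and let $\chi^\lambda,F^\lambda$ be the corresponding objects. By (3.2),
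$$\partial_\lambda\chi^\lambda=\beta t\,\partial_t\chi^\lambda-\xi\,\partial_\xi\chi^\lambda\ge\beta t\xi^\beta|D\chi^\lambda|-\alpha\xi\,\partial_\xi\chi^\lambda .$$
By (4.5) and (4.1), $u^\lambda$ tends locally uniformly to $0$ as $\lambda\to-\infty$, and to $\infty$ as $\lambda\to\infty$. Hence $\chi^\lambda=1_{\{\theta<\lambda\}}$ for a locally bounded function $\theta(t,x,\xi)$. Integration in $\lambda$ shows that $\theta$ is locally Lipschitz, and that $a=\theta_\xi\ge0$ and $p=\nabla\theta$ satisfy
$$\alpha\xi a+\beta t\xi^\beta|p|\le1,\qquad\xi a-\beta t\theta_t=1. \tag{6.1}$$

Define $X=(G,F)$ by
$$G=\int z^\lambda\delta_{\xi=u^\lambda}\,d\lambda=\xi^ma\,w\quad(|w|\le1),\qquad F=\int F^\lambda d\lambda .$$
With $\mathcal S=\xi\partial_\xi-\beta t\partial_t$, scaling gives $\mathcal S\theta=1$, $\mathcal SG=\beta G$ and $\mathcal SF=mF$. We write $\tilde\nabla$, $\widetilde{\operatorname{div}}$ for derivatives in $(x,\xi)$. Let $\xi^+\ge\xi$ be the largest level at which $\theta(t,x,\cdot)$ takes the value $\theta(t,x,\xi)$.

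**Lemma 6.2.** *We have*
$$\theta_t+\widetilde{\operatorname{div}}X=0,\qquad X\cdot\tilde\nabla\theta=0,\qquad\xi^m|p|\le F\le\xi(\xi^+)^\beta|p|\le\frac\xi{\beta t}. \tag{6.2}$$

*Proof.* We first show that, in an open set where a solution $u$ is at most $k$,
$$F(\xi)\le k^\beta\xi|D\chi|. \tag{6.3}$$
For $\eta>0$ put $\hat u=\max(u,\eta)$ and $\hat z=\chi(\eta)z$. Then $\hat u_t=\operatorname{div}\hat z-F(\eta)$ and $|\hat z|\le k^\beta\hat u$. Let $\ell=J'$ be smooth, bounded, nondecreasing, and zero on $[0,\eta]$. After mollification in $(t,x)$,
$$\operatorname{div}(\ell(\hat u_\varepsilon)\hat z_\varepsilon)-\partial_tJ(\hat u_\varepsilon)\le k^\beta\ell'(\hat u_\varepsilon)\hat u_\varepsilon|\nabla\hat u_\varepsilon|+\|\ell\|_\infty F(\eta)_\varepsilon .$$
The measures $|D1_{\{\hat u_\varepsilon>\xi\}}|\,d\xi$ converge weakly to $|D1_{\{\hat u>\xi\}}|\,d\xi$. This follows from lower semicontinuity, because their marginals $|\nabla\hat u_\varepsilon|$ converge to $|D\hat u|$. Let $\varepsilon\to0$ and then $\eta\to0$. Since
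$$F(\eta)=\partial_t\min(u,\eta)-\operatorname{div}(1_{\{u\le\eta\}}z)\to0,$$
we obtain (6.3).

Now $u^\lambda\le k$ in the open set $\{\theta(\cdot,k)>\lambda\}$. Integrating (3.1) and (6.3) in $\lambda$ gives the first two inequalities in (6.2). The gradient of $\theta(\cdot,\xi)-\theta(\cdot,\xi')$ vanishes a.e. on its zero set. So $p$ is a.e. constant along the segments $[\xi,\xi^+]$, and (6.1) gives the third inequality.

Differentiating the definition of $F^\lambda$ in $\xi$ gives
$$\partial_t\chi^\lambda=\operatorname{div}(z^\lambda\delta_{\xi=u^\lambda})+\partial_\xi F^\lambda,$$
and both measures on the right are concentrated on $\{\theta=\lambda\}$. Integrating against $g'(\lambda)$ yields $g(\theta)_t+\widetilde{\operatorname{div}}(g'(\theta)X)=0$. The choices $g(\theta)=\theta$ and $g(\theta)=\theta^2$ give the two identities. ∎

For two such functions, define the *dissipation*
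$$\mathcal B(\theta_1,\theta_2)=X_1\cdot\tilde\nabla\theta_2+X_2\cdot\tilde\nabla\theta_1=a_1(F_2+\xi^mw_1\cdot p_2)+a_2(F_1+\xi^mw_2\cdot p_1). \tag{6.4}$$
Both summands on the right are nonnegative, also if one of the two functions is translated in $t$ or $x$. We extend $\mathcal B$ bilinearly to linear combinations of pairs $(\theta,X)$. For smooth $f,g$,
$$\partial_t\big(f(\theta_1)g(\theta_2)\big)+\widetilde{\operatorname{div}}\big(f'g\,X_1+fg'X_2\big)=f'g'\,\mathcal B(\theta_1,\theta_2). \tag{6.5}$$

### 6.3. Pairs without dissipation

**Proposition 6.3.** *Let $u_1,u_2$ be nontrivial global solutions with $\mathcal B(\theta_1,\theta_2)=0$. Put $\theta=\frac12(\theta_1+\theta_2)$ and $\Lambda=\theta_1-\theta_2$. Then, for all finite $T'$ and $R$,*
$$\int_0^{T'}\!\!\int_{B_R}\int_{\{0<\theta<1\}}|\Lambda_t|\,d\xi\,dx\,dt<\infty .$$

*Proof.* Let $X=\frac12(X_1+X_2)$, and let $a,p,w$ refer to $(\theta,X)$. Put
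$$X'=(G',F')=X_1-X_2,\qquad\Pi=(\theta,\Lambda),\qquad Z=\{a=0\}.$$
Note that $|\Lambda_\xi|\le2a$ and $\mathcal S\Lambda=0$.

• *Step 1. The gradients are aligned.* Since $\mathcal B(\theta_i,\theta_j)=0$ for all $i,j$, (6.4) shows that
$$p_j=-|p_j|\,w,\qquad F_j=\xi^m|p_j|\qquad\text{on }\{a>0\}. \tag{6.6}$$
For the same reason, every smooth $\psi$ satisfies
$$\psi(\Pi)_t+\widetilde{\operatorname{div}}(\psi_\theta X+\psi_\Lambda X')=0. \tag{6.7}$$

Define $W^\lambda=\int_0^\infty1_{\{\theta<\lambda\}}d\xi$, with flux $\xi^mw$ evaluated at $\xi=W^\lambda$. These functions are rescalings of one another, and $W^\lambda\le\max(u_1^\lambda,u_2^\lambda)$. Take $\psi=\psi(\theta)$ in (6.7), vanishing for large $\theta$, and integrate in $\xi$ over $(k,\infty)$. This shows that $\int F^\lambda(k)\,d\lambda=F(k)$, with $F^\lambda$ defined from $W^\lambda$ as in (3.1) and concentrated on $\{\theta=\lambda\}$. As $F\ge\xi^m|p|$, the inequality in (3.1) holds. As $F\le\xi/(\beta t)$, letting $k\to0$ gives the equation in (3.1).

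So the proof of Lemma 6.2 applies to $(\theta,X)$, and
$$\tfrac12\xi^m(|p_1|+|p_2|)\le F\le\xi(\xi^+)^\beta|p| .$$
The vectors $p_1,p_2$ are constant along $[\xi,\xi^+]$. Letting the level tend to $\xi^+$, we find $|p_1|+|p_2|=2|p|$ a.e. Therefore, also on $Z$,
$$p\wedge\nabla\Lambda=0,\qquad|\nabla\Lambda|\le2|p|. \tag{6.8}$$

• *Step 2. Conservation laws.* Let a superscript $h$ denote translation by $h$ in $t$ or in one coordinate $x_k$. We have
$$\tfrac12\partial_t(\theta^h-\theta)^2+\widetilde{\operatorname{div}}\big((\theta^h-\theta)(X^h-X)\big)=-\mathcal B(\theta,\theta^h).$$
Here $\theta^h-\theta=O(h)$ and $X^h\to X$ in $L^1_{loc}$. Since $\mathcal B(\theta,\theta^h)$ is the mean of four nonnegative terms,
$$\mathcal B(\theta_i,\theta_j^h)=o(h)\quad\text{in }L^1_{loc}. \tag{6.9}$$

For translations in time, divide the identity
$$\partial_t\big(\Lambda(\theta^h-\theta)\big)+\widetilde{\operatorname{div}}\big(\Lambda(X^h-X)+(\theta^h-\theta)X'\big)=\mathcal B(\Lambda,\theta^h)$$
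by $h$. In distributions, $\Lambda(X^h-X)/h\to\partial_t(\Lambda X)-\Lambda_tX$. Using (6.9) and (6.2), we obtain
$$\Sigma_t+\widetilde{\operatorname{div}}(\theta_tX'-\Lambda_tX)=0,\qquad\Sigma:=X\cdot\tilde\nabla\Lambda. \tag{6.10}$$

By (6.6),
$$\Sigma=\xi^m\big(|p|\Lambda_\xi-a(|p_1|-|p_2|)\big)=\Lambda_\xi F-aF',$$
and all three expressions vanish on $Z$. Multiply (6.10) by $\beta t$ and substitute
$$\beta t\theta_t=\xi a-1,\qquad\beta t\Lambda_t=\xi\Lambda_\xi,\qquad\beta t\Sigma_t=\xi\Sigma_\xi-\beta\Sigma,\qquad\widetilde{\operatorname{div}}X'=-\Lambda_t .$$
The derivatives of $\Sigma$ cancel, leaving
$$\mathcal R:=\Lambda_t-m\Sigma=-\operatorname{div}(\xi\mathcal G),\qquad\mathcal G:=aG'-\Lambda_\xi G=\xi^ma_1a_2(w_1-w_2). \tag{6.11}$$

We claim that $\mathcal R=0$. By (6.4), $\mathcal G\cdot p_j=0$, and locally $|\mathcal G\cdot p_j^h|\le C\sum_i\mathcal B(\theta_i,\theta_j^h)$. Let $\Theta$ be a smooth function of $t,\xi,\Pi$ and of the first $(t,x)$-derivatives of $\theta_1,\theta_2$. Replace these derivatives by difference quotients, multiply (6.11) by the resulting Lipschitz function, and use (6.9). In the limit,
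$$\Theta\mathcal R=-\operatorname{div}(\xi\Theta\mathcal G).$$
This extends to bounded Borel functions $\Theta$ of the same variables. By (6.1), $\mathcal R$ is itself such a function on compact sets of $(t,\xi)$, where $\mathcal R$ and $\mathcal G$ are bounded uniformly in $x$. Take $\Theta=|\mathcal R|^N\operatorname{sign}\mathcal R$ and test with $\phi(x)^{N+1}$. Hölder's inequality gives
$$\int\phi^{N+1}|\mathcal R|^{N+1}\le C\int|\nabla\phi|^{N+1}dx .$$
The right side tends to zero for cut-offs at radius $R\to\infty$. This proves the claim.

Consequently $\operatorname{div}(\Theta\mathcal G)=0$, and by dominated convergence $\operatorname{div}(\Theta\mathcal G/a)=0$. We may thus subtract $\mathcal G/a$ from $G'$ in (6.7) and (6.10). In other words, we may assume that $G'=\xi^m\Lambda_\xi w$.

On $\{a>0\}$ define
$$\sigma=\frac{\Sigma}{a\xi^m},\qquad v=-\frac{\theta_t+m\xi^\beta|p|}a .$$
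Then $|\sigma|\le4|p|$, and $|w|=1$ where $\sigma\ne0$. By (6.6), (6.1) and $\Lambda_t=m\Sigma$,
$$a\nabla\Lambda-\Lambda_\xi p=a\sigma w,\qquad a\Lambda_t-\Lambda_\xi\theta_t=\Lambda_t/\xi=m\xi^\beta a\sigma. \tag{6.12}$$

Consider, in $(t,x,\xi)$, the field $Y^0=(\Sigma,\theta_tX'-\Lambda_tX)$. For $1\le k\le N$, let $Y^k$ be the cross product of the gradients of $\Lambda$ and $\theta$ in the variables $(t,x_k,\xi)$. All these fields are divergence-free, and orthogonal to the full gradients of $\theta$ and $\Lambda$. They therefore remain divergence-free after multiplication by any bounded Borel function of $\Pi$. They vanish on $Z\cap\{p=0\}$, by (6.2) and (6.8). On $\{a>0\}$, (6.12) and orthogonality to the gradient of $\theta$ give
$$Y^0=a\xi^m\sigma\,(1,\,-m\xi^\beta w,\,v),\qquad Y^k=a\sigma\,(w_k,\,-m\xi^\beta e_k,\,vw_k). \tag{6.13}$$

• *Step 3. A weak Sard property.* We claim that there is a Lebesgue-null Borel set $S\subset\mathbb R^2$ with
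$$\Pi\in S\quad\text{a.e. on }Z\cap\{p\ne0\}. \tag{6.14}$$

First fix a time $t$, outside a null set, and let $\mathfrak m=|p|\,dx\,d\xi$ on a bounded open box away from $\xi=0$. By (6.8), $\psi(\Pi)p$ is curl-free in $x$ for every smooth $\psi$. Disintegrate $\mathfrak m$ with respect to $(\Pi,\xi)$. For almost every conditional measure $\mathfrak m_{y,\xi}$, the vector measure $(p/|p|)\,\mathfrak m_{y,\xi}$ is curl-free. It is thus the gradient of a $BV$ function, and $\mathfrak m_{y,\xi}$ vanishes on $\mathcal H^{N-1}$-null sets.

By (6.8) and (6.12), the Jacobian of $(x,\xi)\mapsto\Pi$ equals $\xi^{-m}|\Sigma|$, which vanishes on $Z$. The coarea formula gives $\mathcal H^{N-1}(Z\cap\Pi^{-1}(y))=0$ for Lebesgue-a.e. $y\in\mathbb R^2$. Hence $\Pi_\#(\mathfrak m|_Z)$ is singular.

It remains to choose the null set independently of $t$. Let $\psi\in C_c^\infty(\mathbb R^2)$, and abbreviate $\psi(\Pi)$ to $\psi$. By scaling and (6.12),
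$$\psi_\theta G=\mathcal S(\psi G)-\beta\psi G,\qquad\psi_\Lambda G'=m\beta t\,\xi^{2m-1}\big(\nabla(a\psi)-\partial_\xi(p\psi)\big).$$
Insert these in (6.7), and test with $\phi=(r^2+|x|^2)^{-\gamma}$ for large $\gamma$. There are no boundary terms at $\xi=0$, by (6.1) and (6.2). Integrating in $(x,\xi)$, we get
$$\frac d{dt}\int\psi\,(\phi+\beta tG\cdot\nabla\phi)=-\int\psi\Big(G\cdot\nabla\phi+m\beta t\big(\xi^{2m-1}a\Delta\phi-(2m-1)\xi^{2m-2}p\cdot\nabla\phi\big)\Big).$$
No derivative of $\psi$ appears on the right.

Restrict $t$ to a compact interval and $\Pi$ to a bounded open set. We have $|G|\le\xi^\beta/\alpha$, and the traces satisfy $[\mu_i]_\infty=0$. By (4.5), we can therefore choose $r$ so large that $\phi+\beta tG\cdot\nabla\phi\ge\phi/2$ there. The nonnegative measures
$$\mathfrak p(t)=\Pi_\#\big((\phi+\beta tG\cdot\nabla\phi)\,dx\,d\xi\big)$$
then depend on $t$, outside a null set, in a Lipschitz way for the total variation norm. Their singular parts are thus carried by a single Lebesgue-null set. Since $\Pi_\#(\mathfrak m|_Z)$ is singular and absolutely continuous with respect to $\mathfrak p(t)$, it is carried by that set. A countable exhaustion proves (6.14).

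By the coarea formula, we also have $\Sigma=0$ a.e. on $\Pi^{-1}(S)$.

• *Step 4. A wave system and its energy.* Multiplication by $1_{S^c}(\Pi)$ makes $Y^0,\dots,Y^N$ vanish on $Z$, and does not change them on $\{a>0\}$. We may therefore use $\lambda=\theta$ as a variable, with $d\lambda=a\,d\xi$, and evaluate all quantities at $\xi=W=W^\lambda(t,x)$.

For a continuous function $0\le h\le1$ on $\mathbb R^2$, put
$$P=h(\Pi)\,W^{m-1/2}\sigma,\qquad Q=Pw,\qquad\mathsf c=mW^\beta,$$
with $P=0$ where $W=0$. Note that $|P|\le C\sqrt W/t$. Multiply $Y^0$ by $h(\Pi)\xi^{-1/2}$ and $Y^k$ by $h(\Pi)\xi^{m-1/2}$, test with functions of $(t,x,\theta)$, and use (6.13). This gives
$$P_t-\operatorname{div}(\mathsf cQ)=-\frac12\,\frac vW\,P,\qquad Q_t-\nabla(\mathsf cP)=\Big(m-\frac12\Big)\frac vW\,Q. \tag{6.15}$$
Since $|\Sigma v|\le C\xi/t^2$, there are no boundary terms at $\xi=0$, and the right sides are locally integrable in $(t,x,\lambda)$.

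Let $\rho_\varepsilon$ be an even mollifier, and let $\phi(t,x,\lambda)\ge0$ be a test function. At fixed $\lambda$, use (6.15) to differentiate in time the quantity
$$\frac12\iint\phi\Big(\frac{x+y}2\Big)\rho_\varepsilon(x-y)\big(P(x)P(y)+Q(x)\cdot Q(y)\big)\,dx\,dy ,$$
and integrate in $(t,\lambda)$. All terms have their obvious limits as $\varepsilon\to0$, except possibly the commutator
$$-\frac12\iint\phi\,\big(\mathsf c(x)-\mathsf c(y)\big)\,\nabla\rho_\varepsilon(x-y)\cdot\big(Q(x)P(y)+P(x)Q(y)\big)\,dx\,dy .$$

To treat it, write
$$\sqrt{W(x)W(y)}\,\big(\mathsf c(x)-\mathsf c(y)\big)=\Gamma\,\big(W^m(x)-W^m(y)\big).$$
The factor $\Gamma$ is bounded, and tends to $\beta$ as $W(y)\to W(x)>0$. Express $W^m(x)-W^m(y)$ as an integral of $DW^m$ along the segment. The measure $DW^m\,d\lambda$ is the image of $-m\xi^\beta p\,dx\,d\xi$ under $\lambda=\theta$. We split it into the parts coming from $\{a>0\}$ and from $Z$.

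The first part is the locally integrable function $-mW^\beta p/a$. Translations are continuous in $L^1$, and $\int y_l\,\partial_k\rho(y)\,dy=-\delta_{kl}$. Hence its contribution converges to $\int\phi\,P^2\,m\beta W^{m-2}|p|/a$.

For the second part, suppose that $\theta(t,x',\xi)=\lambda$, $|x-x'|\le\varepsilon$ and $W(x)>0$. From $|\Lambda_\xi|\le2a$ and (6.1),
$$|\Lambda(t,x,W(x))-\Lambda(t,x',\xi)|\le\frac{C\varepsilon}{t\xi^\beta}.$$
Since $P$ contains the continuous factor $h(\Pi)$, the upper limit of this contribution is at most
$$C\int_{Z}h(\Pi)\,\xi^\beta|p|\,dt\,dx\,d\xi$$
in absolute value. Here $(t,x,\theta)$ ranges over the support of $\phi$, and $C$ is independent of $h$.

Now let $h\to1_{S^c}$, almost everywhere for both Lebesgue measure and $\Pi_\#(\xi^\beta|p|1_Z\,dt\,dx\,d\xi)$. By (6.14) the last error tends to zero, while $P^2\to e:=W^{2m-1}\sigma^2$. Since $|Q|=|P|$, we obtain
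$$e_t-\operatorname{div}(\mathsf c\,w\,e)=\Big(m\beta W^{m-2}\frac{|p|}a+\frac{\beta v}W\Big)e=\frac{1-Wa}{t\,Wa}\,e\ \ge\ -\frac et. \tag{6.16}$$

• *Step 5. Conclusion.* For $0<\lambda<1$ we have $\mathsf c\le Ct^{\alpha-1}\langle x\rangle$ near $t=0$, which is integrable in time. Test (6.16) with $t$ times an expanding radial cut-off. For small $t_1$ and a.e. $t<t_1$, this gives
$$t\int_0^1\!\!\int_{B_R}e(t)\,dx\,d\lambda\le t_1\int_0^1\!\!\int_{B_{2R}}e(t_1)\,dx\,d\lambda\le C .$$
Finally, $|\Lambda_t|\,d\xi=m|\Sigma|\,d\xi=m\sqrt{We}\,d\lambda$, and $\int_{B_R}W$ is bounded up to $t=0$. So the integral in $(x,\xi)$ appearing in the statement is $O(t^{-1/2})$ as $t\to0$. It is locally bounded for $t>0$, by (6.1). ∎

### 6.4. Proof of Theorem 3.2: conclusion

Suppose that an exceptional pair exists. By Lemma 6.1, there is a global one, and its trace is nonzero.

Choose smooth $f_k$ decreasing from $1$ to $0$, and $g_k$ increasing from $0$ to $1$. Let their derivatives be compactly supported and nonzero on $[-k,k]$. Integrate (6.5) in $\xi$. The resulting density and flux are bounded by $Cu_1^\lambda$ and $C(u_1^\lambda)^m$, for some $\lambda$. Hence
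$$D_k=\Big(\int|f_k'(\theta_1)|\,g_k'(\theta_2)\,\mathcal B(\theta_1,\theta_2)\,d\xi\Big)dt\,dx$$
is locally finite up to $t=0$. Under (2.1) these measures scale like mass.

Apply Lemma 6.1 to the $D_k$. Along the blow-up, $\theta_1,\theta_2$ converge locally uniformly, by (6.1). The fields $X_1,X_2$ converge weakly\* to those of the limit solutions, equipped with the limit fluxes. By (6.5) with $f,g$ the identity, $\mathcal B$ converges in distributions. We thus obtain a global exceptional pair with $\mathcal B=0$.

For this pair, apply Lemma 6.1 to the measure $\big(\int_{\{0<\theta<1\}}|\Lambda_t|\,d\xi\big)dt\,dx$. It is admissible by Proposition 6.3, and also scales like mass. We obtain a global exceptional pair with $\Lambda_t=0$ on $\{0<\theta<1\}$. Since $\mathcal S\theta=1$ and $\mathcal S\Lambda=0$, it follows that $\Lambda_t=\Lambda_\xi=0$ everywhere. Letting $t\to\infty$ in $|\nabla\Lambda|\le2/(\beta t\xi^\beta)$ shows that $\Lambda$ is constant. Hence $u_1=u_2^\lambda$ for some $\lambda$. The traces are equal and nonzero, so $\lambda=0$. This contradiction proves uniqueness.

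If $\mu_1\le\mu_2$, the approximations in Section 4.2 are ordered, by (3.4). By uniqueness $u_1\le u_2$ for small times, and then in $Q_T$ by Proposition 5.1. This proves (c).

Finally, let $\mu=u_0\,dx$. By (c), $u\ge v_j$, where $v_j$ has the bounded datum $u_{0,j}=\min(u_0,j)1_{B_j}$. As $v_j$ attains its datum strongly,
$$\limsup_{t\to0}\int\phi\,|u(t)-u_0|\le2\int\phi\,(u_0-u_{0,j})\qquad\text{for }0\le\phi\in C_c .$$
Letting $j\to\infty$ completes (b). ∎

## 7. Qualitative properties

### 7.1. Smoothing and asymptotic behaviour

**Corollary 7.1.** *If $\mu$ has finite mass $M>0$, then the solution is global, $\|u(t)\|_\infty\le\|\mathcal U_M(t)\|_\infty$ for all $t>0$, and $\|u(t)-\mathcal U_M(t)\|_{L^1}\to0$ as $t\to\infty$.*

*Proof.* The bound is (4.2), applied to the approximations of Section 4.2. It makes $\|u(t)\|_\infty^\beta$ integrable near $t=0$, so mass is conserved. As $r\to\infty$, the traces of $r^Nu(r^{1/\alpha}t,rx)$ converge to $M\delta_0$. By Lemma 4.1 and uniqueness, these rescalings converge to $\mathcal U_M$ in $L^1_{loc}$ at $t=1$. Since the masses agree, they converge in $L^1$. ∎

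### 7.2. Waiting times

In [GMP2, Section 7], waiting times are estimated under pointwise upper or lower bounds on the datum. The next statement gives a necessary and sufficient condition in terms of mass. Let $u$ be the solution with trace $\mu$ on its maximal time interval, and put
$$t_*=\sup\big\{t>0:\ \operatorname*{ess\,lim\,inf}_{x\to0}u(t,x)=0\big\},\qquad\sup\emptyset=0 .$$

**Corollary 7.2.** *With $[\mu]_0=\sup_{R>0}R^{-d}\mu(B_R)$,*
$$c\,[\mu]_0^{1-m}\le t_*\le C\,[\mu]_0^{1-m}.$$
*In particular, $t_*>0$ if and only if $\mu(B_R)=O(R^{N+1/(m-1)})$ as $R\to0$.*

*Proof.* Letting $r\to0$ in (4.5) gives $t\,u^\beta\le C|x|$ for $t\le c[\mu]_0^{-\beta}$. Conversely, if the essential lower limit vanishes at time $t$, the last term in (4.4) is zero for every $R$. Letting $s\to0$ gives $[\mu]_0\le Ct^{-1/\beta}$. ∎

## References

[AB] D. G. Aronson, Ph. Bénilan, Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$, *C. R. Acad. Sci. Paris* 288 (1979), A103–A105.

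[ABC] G. Alberti, S. Bianchini, G. Crippa, A uniqueness result for the continuity equation in two dimensions, *J. Eur. Math. Soc.* 16 (2014), 201–234.

[AC] D. G. Aronson, L. A. Caffarelli, The initial trace of a solution of the porous medium equation, *Trans. Amer. Math. Soc.* 280 (1983), 351–366.

[ACMM] F. Andreu, V. Caselles, J. M. Mazón, S. Moll, A diffusion equation in transparent media, *J. Evol. Equ.* 7 (2007), 113–143.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BC] Ph. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins University Press, 1981, 23–39.

[BCP] Ph. Bénilan, M. G. Crandall, M. Pierre, Solutions of the porous medium equation in $\mathbb R^N$ under optimal conditions on initial values, *Indiana Univ. Math. J.* 33 (1984), 51–87.

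[BOPS] F. Balducci, F. Oliva, F. Petitta, M. F. Stapenhorst, Existence and regularity of solutions for the elliptic nonlinear transparent media equation, arXiv:2407.19948.

[Br] Y. Brenier, $L^2$ formulation of multidimensional scalar conservation laws, *Arch. Ration. Mech. Anal.* 193 (2009), 1–19.

[CCCSS] J. Calvo, J. Campos, V. Caselles, O. Sánchez, J. Soler, Pattern formation in a flux limited reaction-diffusion of porous media type, arXiv:1309.6789.

[DH] E. DiBenedetto, M. A. Herrero, On the Cauchy problem and initial traces for a degenerate parabolic equation, *Trans. Amer. Math. Soc.* 314 (1989), 187–224.

[DK] B. E. J. Dahlberg, C. E. Kenig, Non-negative solutions of the porous medium equation, *Comm. Partial Differential Equations* 9 (1984), 409–437.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

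[EV] J. R. Esteban, J. L. Vázquez, Régularité des solutions positives de l'équation parabolique $p$-laplacienne, *C. R. Acad. Sci. Paris* 310 (1990), 105–110.

[GMP1] L. Giacomelli, S. Moll, F. Petitta, Nonlinear diffusion in transparent media: the resolvent equation, arXiv:1702.03746.

[GMP2] L. Giacomelli, S. Moll, F. Petitta, Nonlinear diffusion in transparent media, arXiv:2102.02587.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, A kinetic formulation of multidimensional scalar conservation laws and related equations, *J. Amer. Math. Soc.* 7 (1994), 169–191.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.

[P] M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, *Nonlinear Anal.* 6 (1982), 175–187.

[V] A. Vasseur, Strong traces for solutions of multidimensional scalar conservation laws, *Arch. Ration. Mech. Anal.* 160 (2001), 181–193.

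[W] D. V. Widder, Positive temperatures on an infinite rod, *Trans. Amer. Math. Soc.* 55 (1944), 85–95.
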